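# Perfectly matched layers for arbitrary closed periodic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a perfectly matched layer (PML) for closed periodic waveguides in acoustics, anisotropic elasticity and electromagnetism. The coefficients need only be bounded and measurable, and backward waves are allowed. The layer consists of N unchanged copies of the unit cell, joined by complex transmission conditions that do not depend on the frequency. Near every frequency outside a discrete set, we prove exponential convergence in N, finite element stability uniform in N, and convergence of resonances with multiplicities and without spurious eigenvalues.

## 1. Introduction

Hohage and Nannen [1] proved that PMLs and Hardy space infinite elements converge for scattering and resonance problems in straight scalar waveguides. These methods are sparse and affine in $\lambda=\omega^2$, so resonances become eigenvalues of a linear pencil. The proof uses an orthogonal basis of transverse modes. For general waveguides there are three obstacles to such a method.

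* **Backward waves.** Complex scaling selects modes by phase velocity, which can give the wrong solution. Halla, Hohage, Nannen and Schöberl [2] designed infinite elements that avoid this and proved convergence for a one-dimensional model. For elastic guides, Halla and Nannen [3] gave numerical evidence. The corrected PML of [4] uses the modes and is nonlinear in $\lambda$.
* **Non-orthogonal modes.** The modal problems of elastic and heterogeneous electromagnetic guides are not self-adjoint. The recent transparent conditions [5] for the latter use modal expansions at a given frequency.
* **Periodic media.** Coordinate stretching is not reflectionless in photonic crystals [6]. The available methods use Riccati equations [7], Bloch waves [8] or contour integrals of cell problems [9, 10], computed at each frequency.

**What is new.** We give one layer that overcomes all three obstacles. Let $\lambda_0>0$ lie outside a discrete set, and let $0<\theta<1$. We construct a sparse pencil, linear in $\lambda$, with the following properties in a complex neighbourhood of $\lambda_0$:

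* Away from resonances, its error is bounded by a best approximation error plus $C\theta^N$.
* Its eigenvalues converge exactly to the resonances, with multiplicities.

To my knowledge, no such theorem was known for periodic guides, even for the Helmholtz equation, or for straight elastic guides with backward modes. The proof needs neither completeness of modes nor unique continuation.

Designing a layer through a rational reflection coefficient, and matching it exactly after discretization, are ideas developed for homogeneous or layered media and lattices in [11, 12, 13]. Contours separating outgoing from incoming modes appear in [2, 9]. The new ingredient is the gluing (2.2).

## 2. The layer and the results

### 2.1 Setting

Let $G\subset\mathbb R^2$ or $\mathbb R^3$ be 1-periodic in a coordinate $t$ and bounded in the others. Its cells are $P_j=G\cap\{j-1<t<j\}$, each identified with $P=P_1$. The domain $\Omega$ consists of a bounded junction $J$ attached to $G\cap\{t>0\}$ along $\Sigma=G\cap\{t=0\}$. We assume that the pieces and their finite unions along cuts are Lipschitz domains, and that $\Sigma$ has a bi-Lipschitz collar $\Sigma\times(-1,1)$ in $G$ and in $\Omega$.

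We consider
$$a_\lambda(u,v)=\int \alpha Du\cdot\overline{Dv}-\lambda\,\beta u\cdot\bar v,\qquad \lambda\in\mathbb H:=\{\operatorname{Re}\lambda>0\},$$
in three cases:

* **(A)** $D=\nabla$, with Dirichlet or Neumann walls;
* **(E)** $D$ is the symmetric gradient, with clamped or free walls;
* **(M)** $D=\operatorname{curl}$ in $\mathbb R^3$, with perfectly conducting walls.

The tensors $\alpha,\beta$ are measurable, bounded, Hermitian and uniformly positive definite, and they are periodic in $G$. Straight guides are a special case.

Let $W$ and $W^J$ be the spaces of restrictions of finite energy fields to $P$ and $J$. Let $\gamma_0,\gamma_1:W\to Z$ be the traces at $t=0,1$, and $\gamma:W^J\to Z$ the trace on $\Sigma$. Here $Z$ is their common range with the quotient norm, and traces are tangential in case (M). Fields on adjacent pieces glue exactly when their traces agree.

For discretization, let the pieces be polyhedral, with conforming shape-regular simplicial meshes of width $h$ that are periodic in $G$. We use Lagrange elements of fixed degree, or Nédélec elements in case (M). The resulting spaces are $W_h,W_h^J,Z_h$. **The value $h=0$ denotes the undiscretized problem and is allowed throughout.**

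For $\operatorname{Im}\lambda>0$ and a bounded antilinear functional $F$ on $W^J$, the Lax–Milgram lemma gives a unique finite energy field $u$ on $\Omega$ with
$$a_\lambda(u,v)=F(v|_J)\quad\text{for all }v.\tag{2.1}$$

### 2.2 The layer

Choose complex numbers $p_j,q_j$ with $p_jq_j\ne1$, for $1\le j\le N$. Fix $\lambda_c\in\mathbb H$ with $\operatorname{Im}\lambda_c>0$. The layer ends in one absorbing cell, the *cap*, with space $W_h^c=W_h\cap\ker\gamma_1$.

The trial space consists of all $(u,w_1,\dots,w_N,w^c)\in W^J_h\times W_h^N\times W_h^c$ with
$$\begin{aligned}\gamma u&=(\gamma_0-q_1\gamma_1)w_1,\\ (\gamma_1-p_j\gamma_0)w_j&=(\gamma_0-q_{j+1}\gamma_1)w_{j+1}\qquad(1\le j<N),\\ (\gamma_1-p_N\gamma_0)w_N&=\gamma_0w^c .\end{aligned}\tag{2.2}$$
The test space is defined in the same way, with $(p_j,q_j)$ replaced by $(\bar q_j,\bar p_j)$. The layer problem is
$$a_\lambda(u,v)+\sum_{j=1}^N(1-p_jq_j)\,a_\lambda(w_j,v_j)+a_{\lambda_c}(w^c,v^c)=F(v)\tag{2.3}$$
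for all test tuples. We write $u_{h,N}$ for the first component of its solution.

The problem is affine in $\lambda$. It is sparse, because (2.2) only links corresponding degrees of freedom on cell faces. Put
$$b_j(z)=\frac{z-p_j}{1-q_jz},\qquad r_N=b_1\cdots b_N .$$
Call $z\ne0$ a *multiplier* at $\lambda$ if the homogeneous equation on $G$ has a nonzero solution with $u(t+1,\cdot)=zu(t,\cdot)$. We shall see that such a Bloch wave enters the layer without reflection and reaches the cap multiplied by $r_N(z)$.

### 2.3 Results

Throughout, $K_+$ and $K_-$ are disjoint compact subsets of the Riemann sphere, each bounded by finitely many disjoint smooth Jordan curves, with $0\in\operatorname{int}K_+$ and $\infty\in\operatorname{int}K_-$.

A connected open set $U\subset\mathbb H$ meeting the upper half-plane is a *window* for $K_\pm$ if:

1. for $\lambda\in U$, all multipliers lie in $\operatorname{int}K_+\cup\operatorname{int}K_-$;
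2. if also $\operatorname{Im}\lambda>0$, those in $K_+$ have $|z|<1$ and those in $K_-$ have $|z|>1$.

The parameters are *admissible* if $p_j\notin K_-$ and $1/q_j\notin K_+$ for all $j$. Define the Zolotarev ratio
$$\delta_N=\max_{K_+}|r_N|\cdot\max_{K_-}|1/r_N| .$$

**Theorem 1 (convergence).** *Let $U$ be a window.*

**(a)** *The solution operator of (2.1) continues meromorphically to $U$ in local energy norms. Its poles are the resonances, with multiplicities $m(\lambda)$. At all other real points it gives the limiting absorption solution. There is also a discrete set of cap resonances in $U$, with multiplicities $m^c(\lambda)$. They lie in $\{\operatorname{Im}\lambda<0\}$ and do not depend on $J$, $N$ or the $p_j,q_j$.*

**(b)** *Let $\Lambda\subset U$ be compact and free of both kinds of resonance. There are $C,h_0,\delta_*>0$, independent of $N$ and of the admissible parameters, such that (2.3) is uniquely solvable for $\lambda\in\Lambda$, $h\le h_0$ and $\delta_N\le\delta_*$, and*
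$$\|u-u_{h,N}\|_{W^J}\le C\,(e_h+\delta_N\|F\|).$$
*Here*
$$e_h=\operatorname{dist}(u|_J,W^J_h)+\max_{z\in\partial K_+}\operatorname{dist}(\hat u(z),W_h),$$
*and $\hat u(z)=\sum_{j\ge1}z^{-j}u|_{P_j}$ is continued meromorphically from large $|z|$.*

**(c)** *Let $\Delta\subset U$ be a closed disc about $\lambda_0$ with no resonance of either kind in $\Delta\setminus\{\lambda_0\}$. Put $m=m(\lambda_0)+m^c(\lambda_0)$. For admissible parameters and small $h$ and $\delta_N$, the pencil (2.3) has exactly $m$ eigenvalues in $\Delta$, counted algebraically. They satisfy*
$$|\lambda-\lambda_0|\le C(\varepsilon_h+\delta_N)^{1/m},$$
*where $\varepsilon_h\to0$ is a best approximation error independent of the layer, and $\varepsilon_0=0$. If $m^c(\lambda_0)=0$, normalized junction components of eigenvectors converge along subsequences to resonant states.*

The cap resonances and both multiplicities are defined in §5, and $\varepsilon_h$ in §6.

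The pairs $(\xi,\lambda)\in\mathbb R\times(0,\infty)$ for which $e^{i\xi}$ is a multiplier form analytic dispersion curves $\lambda=\mu_k(\xi)$ (see §7). Let $\mathcal E$ be the set of $\lambda>0$ at which a curve has zero slope, or two curves cross with slopes of opposite signs. For real $\lambda\notin\mathcal E$, call a multiplier *outgoing* if $|z|<1$, or if $z=e^{i\xi}$ and the slopes there are positive. Call all other multipliers *incoming*.

**Theorem 2 (existence).**

**(a)** *The set $\mathcal E$ is finite in each compact subinterval of $(0,\infty)$.*

**(b)** *Let $I\subset(0,\infty)\setminus\mathcal E$ be a compact interval or a point. Suppose that, for all $\lambda\in I$, the outgoing multipliers lie in $\operatorname{int}K_+$ and the incoming ones in $\operatorname{int}K_-$. Then some complex neighbourhood of $I$ is a window without cap resonances. There is a periodic sequence of admissible parameters with $\delta_N\le C\theta^N$ for some $\theta<1$.*

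**(c)** *For every positive $\lambda_0\notin\mathcal E$ and every $\theta\in(0,1)$, there are $K_\pm$ such that (b) holds with $I=\{\lambda_0\}$ and this $\theta$.*

The frequencies in $\mathcal E$ are those excluded from the contour representation in [9], where (a) is shown for the Helmholtz equation in a strip.

**Example.** For $p_j=q_j=i\tau$ with real $\tau$, we have $|b_j(z)|<1$ exactly when $(1-\tau^2)(|z|^2-1)<4\tau\operatorname{Im}z$. A small $\tau>0$ therefore suffices if the outgoing unimodular multipliers lie in the upper half-plane and the incoming ones in the lower. Other patterns of forward and backward waves use several parameters.

**Several guides.** The results hold for a junction of finitely many different guides, each with its own $K_\pm$, parameters and cap. Take direct sums over the guides in §§4–6, the largest $\delta_N$, and the union of the sets $\mathcal E$.

## 3. Liftings and local compactness

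For case (M) we use two published results.

* On a bounded Lipschitz domain, the divergence-free fields in $H_0(\operatorname{curl})$ embed compactly in $L^2$ [14].
* On a Lipschitz polyhedron there are projections $\pi_h$ from $L^2$ onto the Lagrange, Nédélec and Raviart–Thomas spaces with zero boundary values. They are uniformly $L^2$-bounded and commute with $\nabla$ on $H_0^1$ and with curl on $H_0(\operatorname{curl})$ [15]. We set $\pi_0=I$.

We also need the following lifting property.

**(T)** *The maps $(\gamma_0,\gamma_1):W_h\to Z_h^2$ and $\gamma:W_h^J\to Z_h$ have right inverses bounded uniformly in $h$.*

For $h=0$, use reflection in the collar and a cut-off. For Lagrange elements, apply the Scott–Zhang operator to a continuous lifting.

For Nédélec elements (compare [16]), let $w$ be a continuous lifting and $v$ any discrete one, and take $v-\pi_h(v-w)$. To bound this field it suffices to bound the $L^2$-distances of $v$ and $\operatorname{curl}v$ from the discrete spaces with zero boundary values. Deleting the boundary degrees of freedom bounds their squares by
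$$C\sum_\sigma h_\sigma\big(\|v\times n\|^2_{L^2(\sigma)}+\|n\cdot\operatorname{curl}v\|^2_{L^2(\sigma)}\big),$$
where $\sigma$ runs over boundary faces. Green's formulas for $w$ and $\operatorname{curl}w$, tested with these polynomial traces times a face bubble, bound the sum by $C\|w\|^2$.

Now consider one of three domains: $G$, $\Omega$, or the left half of $G$ closed by the cap. Let $O$ be a cell, $J$, or the cap, respectively. Let $O'$ be $O$ together with two more cells on each open side. On the cap, $\lambda$ is always replaced by $\lambda_c$.

**Lemma 3.** *Let $h_n\to0$ and $\lambda_n\to\lambda\in\mathbb H$. Let $u_n\rightharpoonup0$ be fields on $O'$ in the spaces with index $h_n$. Suppose $|a_{\lambda_n}(u_n,v)|\le o(1)\|v\|$ for all $v$ in these spaces with zero trace on the cuts bounding $O'$. Then $u_n\to0$ in the energy norm on $O$.*

*Proof.* Let $I_h$ be the canonical interpolant, with $I_0=I$. Let $\chi$ be continuous and affine on each piece. For a discrete field $v$ and an element $T$, subtracting a constant from $\chi$ and scaling gives
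$$\|(I-I_h)(\chi v)\|_{L^2(T)}\le Ch\|v\|_{L^2(T)},\qquad \|D(I-I_h)(\chi v)\|_{L^2(T)}\le C\|v\|_{L^2(T)}.\tag{3.1}$$
Take $\chi=1$ except on the outermost added cells, where it decreases linearly to $0$. We claim that $\int\chi|u_n|^2\to0$.

In cases (A) and (E), this follows from Rellich's theorem and Korn's inequality. In case (M), $w_n=I_{h_n}(\chi u_n)$ tends weakly to zero in $H_0(\operatorname{curl};O')$. Write $w_n=\nabla\psi_n+g_n$ with $\psi_n\in H_0^1(O')$ and $\operatorname{div}g_n=0$. Then $g_n\to0$ in $L^2$, and
$$w_n=\pi_{h_n}w_n=\nabla\pi_{h_n}\psi_n+\pi_{h_n}g_n .$$
So $v_n=\nabla\pi_{h_n}\psi_n$ is a bounded sequence of curl-free test fields with $v_n-\chi u_n\to0$ in $L^2$. Testing with $v_n$ and taking real parts proves the claim.

Next let $\tilde\chi$ be a cut-off of the same type that equals $1$ on $O$ and $0$ on the outermost added cells. By the claim and (3.1), both $I_{h_n}(\tilde\chi u_n)$ and $DI_{h_n}(\tilde\chi u_n)-\tilde\chi Du_n$ tend to zero in $L^2$. Testing with $I_{h_n}(\tilde\chi u_n)$ gives $\int\tilde\chi\,\alpha Du_n\cdot\overline{Du_n}\to0$. ∎

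## 4. A functional calculus for the cell

We identify Hilbert spaces with their antiduals. Inner products are linear in the first argument, and $\Pi_h$ denotes orthogonal projection onto a discrete space.

Put $X=Z^2$ and $Y=W\times Z^2$. For $y=(w,f_0,f_1)\in Y$, define the Cauchy data $c_ky=(\gamma_kw,f_k)\in X$, and define $E_\lambda y\in W$ by
$$\langle E_\lambda y,v\rangle=a_\lambda(w,v)-\langle f_1,\gamma_1v\rangle+\langle f_0,\gamma_0v\rangle .$$
A *cell solution* is a $y\in Y_h$ with $\Pi_hE_\lambda y=0$. Its components $f_0,f_1$ are the fluxes through the two faces. Set
$$B(\lambda,z)y=(E_\lambda y,\;zc_0y-c_1y)\in Y,\qquad B_h=\Pi_hB|_{Y_h}.$$
The kernel of $B$ consists of the Bloch waves with multiplier $z$.

We use two standard facts. A bounded operator $A$ between Hilbert spaces has closed range and finite-dimensional kernel if $y_n\rightharpoonup0$ and $Ay_n\to0$ imply $y_n\to0$. The index of such operators is locally constant.

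**Lemma 4.** *$B$ is Fredholm of index zero on $\mathbb H\times(\mathbb C\setminus\{0\})$. It is invertible if $\operatorname{Im}\lambda\ne0$ and $|z|=1$. On a compact set where $B$ is invertible, $B_h^{-1}$ exists and is uniformly bounded for small $h$.*

*Proof.* Let $h_n\to0$, $(\lambda_n,z_n)\to(\lambda,z)$ and $y_n\in Y_{h_n}$. We first show that
$$y_n\rightharpoonup0\quad\text{and}\quad B_{h_n}(\lambda_n,z_n)y_n\to0\qquad\Longrightarrow\qquad y_n\to0.\tag{4.1}$$
By (T), we may change $y_n$ by $o(1)$ so that $c_1y_n=z_nc_0y_n$. The field equal to $z_n^{j-1}w_n$ on $P_j$ satisfies the hypotheses of Lemma 3, since the fluxes cancel at the interfaces. Thus $w_n\to0$. The cell equation and (T) show that the fluxes tend to zero too.

Taking $h_n=0$, we see that $B$ is semi-Fredholm with constant index.

Let $\operatorname{Im}\lambda\neq0$ and $|z|=1$. By (T), solving $By=(g,x)$ reduces to the case $x=0$. Then $w$ is determined by Lax–Milgram on $\ker(\gamma_1-z\gamma_0)$, and $f_0$ is the unique Lagrange multiplier for this constraint. So $B$ is invertible there, and the index is zero.

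If the uniform lower bound for $B_h$ failed, there would be unit vectors $y_n$ with $B_{h_n}(\lambda_n,z_n)y_n\to0$, where $h_n\to0$ and $(\lambda_n,z_n)$ converges in the compact set. Since $\Pi_{h_n}\to I$ strongly, every weak limit point lies in the kernel of the limit operator and so vanishes. This contradicts (4.1). For $h>0$ the system is square, so the lower bound gives invertibility. ∎

Now let $\lambda$ lie in a compact subset of a window, and let $h$ be small. We suppress $h$ and $\lambda$ where possible. On the compact set of $z$ outside $\operatorname{int}K_+\cup\operatorname{int}K_-$, the operator
$$R(z)x=B_h(\lambda,z)^{-1}(0,x)$$
is uniformly bounded. It inverts $zc_0-c_1$ as a map from cell solutions to $X_h$.

Fix $z_*\notin K_+\cup K_-$ and put $S=c_0R(z_*)$. Then
$$c_1R(z_*)=z_*S-I,\qquad (zc_0-c_1)R(z_*)=I-(z_*-z)S.\tag{4.2}$$
With $s(z)=1/(z_*-z)$, the spectrum of $S$ therefore lies in $s(\operatorname{int}K_+)\cup s(\operatorname{int}K_-)$.

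Let $g$ be rational with no pole on $K_\pm$. Define $[g]_\pm$ by applying the holomorphic functional calculus of $S$ to the function equal to $g(z_*-1/s)$ near $s(K_\pm)$ and to $0$ near $s(K_\mp)$. The map $g\mapsto[g]_\pm$ is multiplicative. The operators $Q_\pm=[1]_\pm$ are complementary projections, with ranges $X_\pm$.

By (4.2), $(s-S)^{-1}=s^{-1}+s^{-2}c_0R(z)$. Since $ds=s^2dz$,
$$[g]_\pm=\frac1{2\pi i}\oint_{\partial K_\pm}g(z)\Big(c_0R(z)+\frac1{z_*-z}\Big)dz,\qquad \|[g]_\pm\|\le C\max_{K_\pm}|g|.\tag{4.3}$$
The constant does not depend on $g$ or $h$, and $[g]_\pm$ is holomorphic in $\lambda$. We also have weak continuity:

**(W)** *If $h_n\to0$, $\lambda_n\to\lambda$ and $X_{h_n}\ni x_n\rightharpoonup x$, then $R(z)x_n$ and $[g]_\pm x_n$ converge weakly to the undiscretized $R(z)x$ and $[g]_\pm x$.*

Indeed, every weak limit point $y$ of the bounded sequence $R(z)x_n$ solves $By=(0,x)$. The second assertion follows by dominated convergence in (4.3).

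**Lemma 5 (perfect matching).** *Let $p,q$ be admissible and $b(z)=(z-p)/(1-qz)$. Given $x,x'\in X_h$, there is a cell solution $y$ with*
$$x=(c_0-qc_1)y,\qquad x'=(c_1-pc_0)y$$
*if and only if*
$$Q_+x'=[b]_+x\quad\text{and}\quad Q_-x=[1/b]_-x'.$$
*In that case $y$ is unique.*

*Proof.* Every cell solution is $R(z_*)\eta$ for a unique $\eta\in X_h$. By (4.2), the conditions on $y$ read
$$Q_\pm x=\Big[\frac{1-qz}{z_*-z}\Big]_\pm\eta,\qquad Q_\pm x'=\Big[\frac{z-p}{z_*-z}\Big]_\pm\eta .$$
By admissibility, the equations for $Q_+x$ and $Q_-x'$ have the unique solution
$$\eta=\Big[\frac{z_*-z}{1-qz}\Big]_+x+\Big[\frac{z_*-z}{z-p}\Big]_-x'.\tag{4.4}$$
The other two equations become the stated relations. ∎

The splitting $X_h=X_+\oplus X_-$ does not depend on $p,q$, so a change of parameters causes no reflection.

The choice $p=q=0$ is the physical guide. Each $x\in X_+$ thus extends to a solution on $t>0$ with Cauchy data $[z^j]_+x$ at $t=j$. We call this solution *outgoing*. Each $x\in X_-$ extends to $t<0$ with data $[z^{-j}]_-x$ at $t=-j$. By (4.4), on each fixed cell these extensions are uniformly bounded, holomorphic in $\lambda$, and weakly continuous as in (W).

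Let $h=0$ and $\operatorname{Im}\lambda>0$. Condition 2 and the spectral mapping theorem show that $[z]_+$ and $[1/z]_-$ have spectral radius less than one. Both extensions then decay exponentially. Conversely, the data $x_j$ of a finite energy solution on $t>0$ are bounded, so
$$Q_-x_j=\lim_{k\to\infty}[z^{-k}]_-x_{j+k}=0.$$
The same argument applies on the left. Hence, **for $\operatorname{Im}\lambda>0$, these extensions are exactly the finite energy solutions on the half-guides.**

## 5. The two ends of the layer

Let $A^J_\lambda$ and $A^c$ represent $a_\lambda$ on $W^J$ and $a_{\lambda_c}$ on $W^c$. Define
$$\begin{aligned}\mathcal A_h(\lambda)(u,f)&=\big(\Pi_h(A^J_\lambda u-\gamma^*f),\;Q_-(\gamma u,f)\big)\in W_h^J\times X_-,\\ \mathcal A^c_h(\lambda)(w,f)&=\big(\Pi_h(A^cw+\gamma_0^*f),\;Q_+(\gamma_0w,f)\big)\in W_h^c\times X_+ ,\end{aligned}$$
on $W_h^J\times Z_h$ and $W_h^c\times Z_h$. We omit the index when $h=0$. Near any $\lambda_0$, we identify $X_\pm(\lambda)$ with $X_\pm(\lambda_0)$ through $Q_\pm(\lambda_0)$. Both families are then holomorphic.

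**Lemma 6.**

*(i) $\mathcal A$ and $\mathcal A^c$ are Fredholm of index zero on $U$. They are invertible for $\operatorname{Im}\lambda>0$, and $\mathcal A^c$ is also invertible for real $\lambda$.*

*(ii) On a compact set where both are invertible, $\mathcal A_h$ and $\mathcal A_h^c$ have uniformly bounded inverses for small $h$. This remains true if fixed finite rank operators are added to $A^J_\lambda$ and $A^c$.*

*Proof.* We first prove the analogue of (4.1). Suppose $(u_n,f_n)\rightharpoonup0$ and $\mathcal A_{h_n}(\lambda_n)(u_n,f_n)\to0$. By (T), a change of size $o(1)$ makes $(\gamma u_n,f_n)\in X_+$. Attach the outgoing extension on two cells. It is weakly null by (W), so Lemma 3 gives $u_n\to0$. The first equation and (T) give $f_n\to0$.

The same proof, extending to the left, applies to the cap. Finite rank terms tend to zero strongly and do not affect it. In particular, both families are semi-Fredholm with constant index.

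Let $\operatorname{Im}\lambda>0$. By the end of §4, $\mathcal A(u,f)=(F,g)$ is the finite energy problem on $\Omega$ with a prescribed jump $g$ of the Cauchy data across $\Sigma$. After lifting the jump of the trace, Lax–Milgram gives a unique solution. The same holds for the cap, since $\operatorname{Im}\lambda_c>0$. Both indices are therefore zero.

Still with $\operatorname{Im}\lambda>0$, let $(\phi,f)\in X_-$ and let $v$ be its extension to the left. Summing the cell equations gives $\langle f,\phi\rangle=a_\lambda(v,v)$, so
$$\operatorname{Im}\langle f,\phi\rangle\le0 .$$
By continuity of $Q_-(\lambda)$, this inequality also holds for real $\lambda\in U$. If $\mathcal A^c(w,f)=0$ at such a $\lambda$, then $(\gamma_0w,f)\in X_-$ and
$$0\ge\operatorname{Im}\langle f,\gamma_0w\rangle=-\operatorname{Im}a_{\lambda_c}(w,w)=\operatorname{Im}\lambda_c\int\beta w\cdot\bar w .$$
Thus $w=0$, and then $f=0$. This proves (i).

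For (ii), the contradiction argument of Lemma 4 gives uniform lower bounds, using (W) to pass to the limit in $Q_\pm$. For $h>0$, injectivity gives $\dim X_\pm\ge\dim Z_h$. These two dimensions sum to $2\dim Z_h$. Hence both systems are square and invertible. ∎

By the analytic Fredholm theorem, each family is invertible outside a discrete subset of $U$. Let $m(\lambda)$ and $m^c(\lambda)$ be their algebraic multiplicities in the sense of Gohberg and Sigal [17]. The *cap resonances* are the points with $m^c>0$. We use only two properties of this multiplicity: invertible holomorphic factors do not change it, and for the identity plus a finite rank family it is the order of the zero of the determinant.

**Proof of Theorem 1(a).** The solution $\mathcal A(\lambda)^{-1}(F,0)$, with its outgoing extension, is meromorphic and agrees with (2.1) for $\operatorname{Im}\lambda>0$. Since $(u,f)\mapsto(\gamma u,f)$ is onto $X$,
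$$\operatorname{ran}\mathcal A(\lambda)+\big(W^J\times\{0\}\big)=W^J\times X_- .\tag{5.1}$$
If the solution operator is regular at $\lambda$, the range contains $W^J\times\{0\}$. Then $\mathcal A(\lambda)$ is onto, hence invertible. So the poles are exactly the points with $m(\lambda)>0$. The assertions about the cap follow from its definition and Lemma 6(i). ∎

## 6. Convergence

### 6.1 Exact elimination of the layer

Allow an additional source $F^c(v^c)$ in (2.3). The constraints on the test space are surjective, by (T) and $p_jq_j\neq1$. So (2.3) holds exactly when there are Lagrange multipliers $g_0,\dots,g_N\in Z_h$, necessarily unique, such that for unconstrained test fields
$$\begin{aligned}a_\lambda(u,v)-\langle g_0,\gamma v\rangle&=F(v),\\ (1-p_jq_j)\,a_\lambda(w_j,v)&=\langle g_j,(\gamma_1-\bar q_j\gamma_0)v\rangle-\langle g_{j-1},(\gamma_0-\bar p_j\gamma_1)v\rangle,\\ a_{\lambda_c}(w^c,v)+\langle g_N,\gamma_0v\rangle&=F^c(v).\end{aligned}$$
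In cell $j$, define $f_0,f_1$ by $g_{j-1}=f_0-q_jf_1$ and $g_j=f_1-p_jf_0$. Direct expansion gives
$$\langle f_1-pf_0,(\gamma_1-\bar q\gamma_0)v\rangle-\langle f_0-qf_1,(\gamma_0-\bar p\gamma_1)v\rangle=(1-pq)\big(\langle f_1,\gamma_1v\rangle-\langle f_0,\gamma_0v\rangle\big).$$
So the middle equation says that $y_j=(w_j,f_0,f_1)$ is a cell solution. Together with (2.2), it gives a chain
$$x_{j-1}=(c_0-q_jc_1)y_j,\qquad x_j=(c_1-p_jc_0)y_j,$$
with $x_0=(\gamma u,g_0)$ and $x_N=(\gamma_0w^c,g_N)$.

By Lemma 5, such a chain exists exactly when $Q_+x_N=[r_N]_+x_0$ and $Q_-x_0=[1/r_N]_-x_N$. It is then unique, since $x_j=[r_j]_+x_0+[r_j/r_N]_-x_N$. Hence the layer problem is equivalent to
$$\mathcal A_h(u,g_0)=(\Pi_hF,\,[1/r_N]_-x_N),\qquad \mathcal A_h^c(w^c,g_N)=(\Pi_hF^c,\,[r_N]_+x_0).\tag{6.1}$$

### 6.2 Proof of Theorem 1(b)

Multiply the cap unknowns and the cap equation by
$$\tau=\big(\max_{K_-}|1/r_N|\big/\max_{K_+}|r_N|\big)^{1/2}.$$
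By (4.3), both coupling terms in (6.1) then have norm at most $C\delta_N^{1/2}$. By Lemma 6 and a Neumann series, the scaled system is invertible for small $h$ and $\delta_N$, with inverse
$$\begin{pmatrix}\mathcal A_h^{-1}+O(\delta_N)&O(\delta_N^{1/2})\\ O(\delta_N^{1/2})&(\mathcal A_h^c)^{-1}+O(\delta_N)\end{pmatrix}.\tag{6.2}$$
The constants do not depend on $h$, $N$ or the parameters. With $(u_h,f_h)=\mathcal A_h^{-1}(\Pi_hF,0)$, we obtain
$$\|u_{h,N}-u_h\|\le C\delta_N\|F\|.$$

It remains to compare $u_h$ with $(u,f)=\mathcal A^{-1}(F,0)$. We now display the index $h$ on discrete operators. Put $x=(\gamma u,f)$ and $y(z)=R(z)x$.

Let $y_j$ be the cells of the outgoing extension of $x$. For large $|z|$, the series $\sum_{j\ge1}z^{-j}y_j$ converges and, by telescoping, solves $By=(0,x)$. By Lemma 4, $R(z)$ is meromorphic on $\mathbb C\setminus\{0\}$. So the first component of $y(z)$ is $\hat u(z)$.

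Replacing a flux by its projection does not change its action on discrete traces. Also,
$$\gamma_k\Pi_hw-\Pi_h\gamma_kw=\Pi_h\gamma_k(\Pi_hw-w),$$
and likewise for $\gamma$. For $z\in\partial K_+$, these two observations give
$$\|B_h\Pi_hy(z)-(0,\Pi_hx)\|+\|c_0\Pi_hy(z)-\Pi_hc_0y(z)\|\le Ce_h .$$
Lemma 4 and (4.3) now yield $\|Q_{+,h}\Pi_hx-\Pi_hQ_+x\|\le Ce_h$. Since $Q_+x=x$, this says $\|Q_{-,h}\Pi_hx\|\le Ce_h$. The same two observations then give
$$\|\mathcal A_h(\Pi_hu,\Pi_hf)-(\Pi_hF,0)\|\le Ce_h .$$
By Lemma 6, $\|u-u_h\|\le Ce_h$. ∎

The values $\hat u(z)$, $z\in\partial K_+$, form a compact subset of $W$, so $e_h\to0$. The comparison applies equally to the cap, where $Q_+x=0$, and in the presence of finite rank terms.

### 6.3 Proof of Theorem 1(c)

We use the standard reduction to a finite determinant. By (b), we may shrink $\Delta$.

Let $n=\dim\ker\mathcal A(\lambda_0)$. By (5.1), there are $\psi_1,\dots,\psi_n\in W^J$ such that the $(\psi_k,0)$ span a complement of the range. A kernel element $(u,f)$ is determined by $u$. So there are $\varphi_1,\dots,\varphi_n\in W^J$ such that the functionals $\langle u,\varphi_i\rangle$ are independent on the kernel.

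Add $M=\sum_k\langle\cdot,\varphi_k\rangle\psi_k$ to $A^J_\lambda$. The modified operator $\tilde{\mathcal A}$ is injective at $\lambda_0$, hence invertible on a small disc $\Delta$. Let $u^k(\lambda)$ be the first component of $\tilde{\mathcal A}(\lambda)^{-1}(\psi_k,0)$. Since $\mathcal A=(I-M\tilde{\mathcal A}^{-1})\tilde{\mathcal A}$, the function
$$\Theta(\lambda)=\det\big(I-(\langle u^k(\lambda),\varphi_i\rangle)_{i,k}\big)$$
vanishes to order $m(\lambda_0)$ at $\lambda_0$ and nowhere else in $\Delta$. Construct $M^c$ and $\Theta^c$ for the cap in the same way.

Let $\varepsilon_h$ be the maximum over $\lambda\in\Delta$ of the errors $e_h$ of these finitely many solutions. By compactness, $\varepsilon_h\to0$.

Add $M$ and $M^c$ to the pencil (2.3). By §6.2, the modified pencil is invertible on $\Delta$. The same factorization shows that the eigenvalues of the original pencil, with multiplicities, are the zeros of a holomorphic determinant $\Theta_{h,N}$. Its matrix is formed from the responses of the modified pencil to the sources at both ends.

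The scaling by $\tau$ acts on this matrix as a similarity. After it, (6.2) and the finite element estimate show that:

* the diagonal blocks differ from the matrices defining $\Theta$ and $\Theta^c$ by $O(\varepsilon_h+\delta_N)$;
* the off-diagonal blocks are $O(\delta_N^{1/2})$.

Each term of the determinant contains equally many entries from the two off-diagonal blocks. Therefore, uniformly on $\Delta$,
$$\Theta_{h,N}=\Theta\,\Theta^c+O(\varepsilon_h+\delta_N).$$
Since $|\Theta\Theta^c|\ge c|\lambda-\lambda_0|^m$ on $\Delta$, Rouché's theorem gives the number of eigenvalues, and the same inequality gives the error bound.

Finally, let $m^c(\lambda_0)=0$, so that $M^c=0$. An eigenvector with junction component $u$ solves the modified problem with source $Mu$. In particular $u\ne0$, and we normalize $\|u\|=1$. Then
$$u=\sum_k\langle u,\varphi_k\rangle u^k(\lambda_0)+o(1)\qquad\text{as }h,\delta_N\to0.$$
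Along a subsequence, $u$ converges to a unit vector satisfying this identity exactly. That vector is the first component of an element of $\ker\mathcal A(\lambda_0)$, which is a resonant state. ∎

## 7. Proof of Theorem 2

**(a)** Let $\lambda_0>0$ and $\xi_0\in\mathbb R$. By Lemma 4 and a finite rank reduction, near $(\lambda_0,\xi_0)$ the operator $B(\lambda,e^{i\xi})$ is singular exactly on the zero set of a scalar holomorphic function. For real $\xi$, all its zeros $\lambda$ are real, again by Lemma 4.

By Weierstrass preparation, these zeros are the branches of finitely many Puiseux series in $\xi-\xi_0$. A Puiseux series whose branches are all real on both sides of $\xi_0$ contains no fractional powers. (This is Rellich's argument; see the proof of [18, Theorem XII.3].) So the local zero set is a finite union of distinct graphs $\lambda=\mu_k(\xi)$, with $\mu_k$ holomorphic and real on the real axis.

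On a smaller neighbourhood, each $\mu_k$ has finitely many critical values, and distinct graphs meet finitely often. Finitely many such neighbourhoods cover the product of a compact $\lambda$-interval with the circle. This proves (a).

**(b)** Fix $\lambda_0\in I$. At a unimodular multiplier $e^{i\xi_0}$, all slopes $\mu_k'(\xi_0)$ are nonzero and have the same sign. For $\lambda$ near $\lambda_0$, the nearby multipliers are $\exp(i\mu_k^{-1}(\lambda))$. When $\operatorname{Im}\lambda>0$, they lie inside the unit circle if the sign is positive, and outside if it is negative.

In particular, the unimodular multipliers at $\lambda_0$ are isolated, and hence finite in number. By the analytic Fredholm theorem, the multipliers at $\lambda_0$ can accumulate only at $0$ and $\infty$.

Invertibility of $B$ is an open condition. So, as $\lambda\to\lambda_0$, all multipliers lie in arbitrarily small neighbourhoods of $0$, $\infty$ and the multipliers at $\lambda_0$. Both window conditions therefore hold on a disc about $\lambda_0$. By Lemma 6(i), a smaller disc contains no cap resonance. The union of these discs over $\lambda_0\in I$ is the required window.

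By Runge's theorem there is a rational function $r$, of some degree $L$, with $|r|<1$ on $K_+$ and $|r|>2$ on $K_-$. Its zeros avoid $K_-\ni\infty$, and its poles avoid $K_+\ni0$. Hence $r$ is a constant multiple of $b_1\cdots b_L$ with admissible parameters, and $\delta_L<1/2$.

Repeat these parameters periodically. Then $\delta_{kL+l}\le\delta_L^k\,\delta_l$, which gives $\delta_N\le C\theta^N$ with $\theta=\delta_L^{1/L}<1$.

**(c)** Choose $\rho>0$ with $\rho^2<\theta$ such that no multiplier at $\lambda_0$ has modulus $\rho$ or $1/\rho$. Let $\zeta_1,\dots,\zeta_n$ be the outgoing multipliers of modulus greater than $\rho$. Let $\zeta'_1,\dots,\zeta'_{n'}$ be the incoming multipliers of modulus less than $1/\rho$.

For $L\ge\max(n,n',1)$, take $p_i=\zeta_i$ and $q_i=1/\zeta_i'$, and fill both lists with zeros to length $L$. Then
$$r_L(z)=z^{L-n}\,\frac{\prod_i(z-\zeta_i)}{\prod_i(1-z/\zeta_i')}.$$
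With $C$ independent of $L$, we have $|r_L|\le C\rho^L$ on $\{|z|\le\rho\}$ and $|1/r_L|\le C\rho^L$ on $\{|z|\ge1/\rho\}$. Fix $L$ so large that $C^2\rho^{2L}\le\theta^L$.

Let $K_+$ be $\{|z|\le\rho\}$ together with closed discs about the $\zeta_i$. Let $K_-$ be $\{|z|\ge1/\rho\}\cup\{\infty\}$ together with closed discs about the $\zeta_i'$. Take the discs so small that all these sets are disjoint and the two bounds persist on $K_+$ and $K_-$. Then (b) applies, the parameters are admissible, and $\delta_L\le\theta^L$. Periodic repetition completes the proof. ∎

## 8. Scope

The results concern time-harmonic problems in closed guides, and the constants are not claimed to be uniform near $\mathcal E$. Choosing the parameters requires enclosures $K_\pm$ of the multipliers, but no modes. In a large window, cap resonances may produce spurious eigenvalues below the real axis; Theorem 1(c) accounts for all of them. The order in $h$ of the eigenvalue bound is not claimed to be optimal. The layer differs from the infinite elements of [2, 3], whose convergence for elasticity is not addressed here.
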